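\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\UMW}{\widetilde{\mathrm{MW}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eu}{\varepsilon}

\begin{document}

\title{The Milnor--Wood product formula via maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bucher and Gelander that Milnor--Wood constants are multiplicative. A nonzero real Euler class of a flat bundle over $M_1\times M_2$ is shown to be the product of the Euler classes of two flat bundles over the factors, whose fibres are the fixed spaces of two tori.
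\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented topological manifold of dimension $m\geq1$. An oriented vector bundle $\xi$ over $M$ is \emph{flat} if it is associated to a homomorphism $\pi_1(M)\to\GL^+(V)$. All cohomology is taken with real coefficients. We write $\eu(\xi)$ for the Euler class and, if $\xi$ has rank $m$, we put $\chi(\xi)=\langle\eu(\xi),[M]\rangle$. The \emph{Milnor--Wood constant} $\MW(M)$ is the least real $c\geq0$ such that
\[
 |\chi(\xi)|\leq c\,|\chi(M)|
\]
for all flat oriented $\xi$ of rank $m$, and is $\infty$ if no such $c$ exists. For a simply connected Riemannian manifold $X$, let $\UMW(X)$ be the supremum in $[0,\infty]$ of the constants of its closed oriented quotients. We agree that $0\cdot\infty=0$.

For the hyperbolic plane $\mathcal H$, the value $\UMW(\mathcal H)=1/2$ goes back to Milnor \cite{Mi}. Bucher and Gelander obtained $\UMW(\mathcal H^k)=2^{-k}$ in \cite{BG11}, and then the following general result in \cite{BG13}.

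\begin{thm}[Bucher--Gelander]\label{thm:product}
All closed, connected, oriented topological manifolds $M_1,M_2$ satisfy
\[
 \MW(M_1\times M_2)=\MW(M_1)\cdot\MW(M_2).
\]
\end{thm}

The purpose of this note is to simplify the proof of Theorem \ref{thm:product}. For completeness, we also deduce from it the companion statement of \cite{BG13}.

\begin{thm}[Bucher--Gelander]\label{thm:hadamard}
All Hadamard manifolds $X_1,X_2$ satisfy
\[
 \UMW(X_1\times X_2)=\UMW(X_1)\cdot\UMW(X_2).
\]
\end{thm}

These formulas bear on Chern's conjecture that closed affine manifolds have Euler characteristic zero. If $\Sigma$ is a closed oriented hyperbolic surface and $2^k>\MW(M)$, then $\MW(M\times\Sigma^k)<1$. Hence, for $M$ smooth with $\chi(M)\neq0$, the tangent bundle of $M\times\Sigma^k$ is not flat \cite{BG13}.

The only earlier proof of Theorem \ref{thm:product} that we know is the original one. It rests on a structure theorem for representations of products of groups, derived from \cite{BG11} and valid up to finite index. Amenable images, tensor summands and blocks of the wrong size are then excluded by separate vanishing lemmas, and the remaining representations are deformed to products.

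The proof in Sections \ref{sec:tori} and \ref{sec:product} treats all representations at once, and the only representations it decomposes are those of a torus. Reducing the structure group to a torus over one factor determines the K\"unneth bidegree of the Euler class. Doing so over the other factor determines the bidegree again, and comparing the two answers splits the fibre. We use two classical facts: the splitting principle, and the vanishing of the real Chern classes of flat bundles. Both are recalled, with proofs, in Section \ref{sec:classical}.

\begin{rem}
1. The plan of reducing to a product of two flat bundles is that of \cite{BG13}. Computing an Euler class from the fixed part and the weights of a torus action is a familiar step in localization theory, as in \cite{AB}. What we add is the comparison of the two tori.

2. The convention $0\cdot\infty=0$ is forced. There is a $4$-manifold $M$ with $\MW(M)=\infty$ \cite{BG13}, while $S^1$ and $S^1\times M$ have odd dimension and hence constant $0$.
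\end{rem}

\section{Fixed spaces of commuting tori}\label{sec:tori}

Put $\Gamma_i=\pi_1(M_i)$, and let $\xi$ be the flat bundle over $M_1\times M_2$ defined by
\[
 \rho:\Gamma_1\times\Gamma_2\longrightarrow\GL^+(V),\qquad n=\dim V.
\]
Choose closed subgroups $G_1,G_2\leq\GL^+(V)$ with $\rho(\Gamma_i)\leq G_i$, which commute with each other and have finitely many components. For example, take for $G_1$ the centralizer of $\rho(\Gamma_2)$ in $\GL^+(V)$, and for $G_2$ the centralizer of $G_1$ in $\GL^+(V)$. These are open subgroups of real algebraic groups, so they have finitely many components.

Let $T_i$ be a maximal torus, possibly trivial, of a maximal compact subgroup of $G_i$. Consider the fixed spaces
\[
 V_1=V^{T_2},\qquad V_2=V^{T_1},\qquad d_i=\dim V_i.
\]
Since $G_1$ and $G_2$ commute, $V_i$ is $G_i$-invariant. It therefore defines a flat bundle $\xi_i$ of rank $d_i$ over $M_i$. (In rank zero the Euler class is $\pm1$.)

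Finally, let $P_i=\widetilde M_i\times_{\Gamma_i}G_i$ be the principal $G_i$-bundle over $M_i$ given by $\rho$, and let
\[
 q_i:F_i=P_i/T_i\longrightarrow M_i
\]
be the projection. By the splitting principle (Lemma \ref{lem:splitting}), $q_i^*$ is injective.

\begin{lem}\label{lem:one-side}
The bundle $\xi_2$ is orientable. If $\omega$ is the bundle over $F_1$ associated to the $T_1$-module $V/V_2$, then
\begin{equation}\label{eq:one-side}
 (q_1\times\id)^*\eu(\xi)=\pm\,\eu(\omega)\times\eu(\xi_2).
\end{equation}
The same holds with the two factors exchanged.
\end{lem}

\begin{proof}
Write $V=V_2\oplus\bigoplus_\alpha W_\alpha$, where the $W_\alpha$ are the nontrivial isotypic components for $T_1$. They are preserved by $G_2$. Each $W_\alpha$ has a complex structure in which $T_1$ acts by a nontrivial character $\alpha:T_1\to U(1)$. As $\alpha$ is onto, some element of $T_1$ acts on $W_\alpha$ as $\sqrt{-1}$, so $G_2$ acts complex linearly on $W_\alpha$. In particular $G_2$ has positive determinant on each $W_\alpha$, hence also on $V_2$, and $\xi_2$ is orientable.

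The pullback $(q_1\times\id)^*\xi$ is the bundle with fibre $V$ associated to the principal $(T_1\times G_2)$-bundle $P_1\times P_2\to F_1\times M_2$. Thus
\[
 (q_1\times\id)^*\xi\;\cong\;\mathrm{pr}_2^*\,\xi_2\oplus\bigoplus_\alpha L_\alpha\boxtimes\eta_\alpha .
\]
Here $L_\alpha$ is the complex line bundle over $F_1$ defined by $\alpha$, the bundle $\eta_\alpha$ is the flat complex bundle over $M_2$ with fibre $W_\alpha$, and $\boxtimes$ is the exterior tensor product over $\mathbb C$. Let $r_\alpha=\dim_{\mathbb C}W_\alpha$. Since $\eta_\alpha$ is flat, $\eu(L_\alpha\boxtimes\eta_\alpha)=c_1(L_\alpha)^{r_\alpha}\times1$ (Lemma \ref{lem:chern}). Since $\omega\cong\bigoplus_\alpha L_\alpha^{\oplus r_\alpha}$, the Whitney formula gives \eqref{eq:one-side}. The sign depends only on the orientations chosen for the vector spaces $V_2$ and $V/V_2$.
\end{proof}

\begin{prop}\label{prop:split}
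If $\eu(\xi)\neq0$, then $V=V_1\oplus V_2$ and
\[
 \eu(\xi)=\pm\,\eu(\xi_1)\times\eu(\xi_2).
\]
\end{prop}

\begin{proof}
By the K\"unneth formula, $(q_1\times\id)^*=q_1^*\otimes\id$ is injective and preserves bidegrees. So \eqref{eq:one-side} shows that $\eu(\xi_2)\neq0$ and that $\eu(\xi)$ is homogeneous of bidegree $(n-d_2,d_2)$. By symmetry, it is also homogeneous of bidegree $(d_1,n-d_1)$. Hence $d_1+d_2=n$.

A nonzero vector of $V_1\cap V_2$ would be a $T_2$-fixed vector in $V_2$, and would give a nowhere vanishing section of $q_2^*\xi_2=P_2\times_{T_2}V_2$. This is impossible, because $q_2^*\eu(\xi_2)\neq0$. Therefore $V=V_1\oplus V_2$.

Consequently $V/V_2\cong V_1$ as $T_1$-modules, and $\eu(\omega)=\pm q_1^*\eu(\xi_1)$. Substitute this into \eqref{eq:one-side} and use injectivity once more.
\end{proof}

\section{Euler numbers over product manifolds -- A proof of Theorem \ref{thm:product}}\label{sec:product}

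Let $E(M)$ be the supremum of $|\chi(\xi)|$ over the flat oriented bundles of rank $\dim M$ over $M$, and put $m_i=\dim M_i$.

Suppose that $\xi$ is a flat oriented bundle of rank $m_1+m_2$ over $M_1\times M_2$ with $\chi(\xi)\neq0$. A class of top degree has bidegree $(m_1,m_2)$. Hence the flat bundles $\xi_i$ of Proposition \ref{prop:split} have rank $m_i$, and
\[
 |\chi(\xi)|=|\chi(\xi_1)|\cdot|\chi(\xi_2)|.
\]
Conversely, for any flat oriented bundles $\xi_i$ of rank $m_i$ over $M_i$, the flat bundle $\xi=\xi_1\times\xi_2$ satisfies the same identity. Thus
\[
 E(M_1\times M_2)=E(M_1)\cdot E(M_2).
\]
With $0^{-1}=\infty$ and $0\cdot\infty=0$, we have $\MW(M)=E(M)\cdot|\chi(M)|^{-1}$ for every $M$, whether or not $\chi(M)$ vanishes. Both factors are multiplicative, and Theorem \ref{thm:product} follows. \qed

\section{Quotients of Hadamard manifolds -- A proof of Theorem \ref{thm:hadamard}}

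Here we follow the route of \cite{BG13}, through superrigidity and proportionality. The gain is that Theorem \ref{thm:product} replaces any further study of representations of products. We quote three results.

\begin{itemize}
\item[(E)] (Eberlein \cite{Eb1,Eb2,Eb3}.) Let $M$ be a closed quotient of a Hadamard manifold $X$. If $X$ has a nontrivial Euclidean factor, then a finite cover of $M$ is diffeomorphic to a product $S^1\times N$. If $X$ is reducible and has no Euclidean factor, then either a finite cover of $M$ is a nontrivial Riemannian product, or $X$ is a symmetric space of noncompact type.

\item[(M)] (Margulis \cite{Ma}, in the form of \cite[Theorem 16.1.4]{Mo}.) Let $G$ be a connected, algebraically simply connected, semisimple linear Lie group without compact factors and of real rank at least $2$. Let $\Gamma\leq G$ be an irreducible lattice and $\rho:\Gamma\to\GL(V)$ a real representation. Then there are a continuous representation $\phi:G\to\GL(V)$ and a compact group $C\leq\GL(V)$ centralizing $\phi(G)$, such that $\rho(\gamma)\in\phi(\gamma)C$ for all $\gamma$ in a finite index subgroup of $\Gamma$.

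\item[(B)] (Borel \cite{Bo63}.) Every connected semisimple linear Lie group contains a torsion-free cocompact lattice.
\end{itemize}

Let $X=Y_1\times\dots\times Y_k$ be the de Rham decomposition of a Hadamard manifold, with the Euclidean factor split into lines. It suffices to show that $\UMW(X)$ equals $c=\prod_j\UMW(Y_j)$. Applying Theorem \ref{thm:product} to products of quotients gives $\UMW(X)\geq c$.

For the converse we use induction on $k$, and may assume $k\geq2$ and $c<\infty$. Let $M$ be a closed oriented quotient of $X$, and $\xi$ a flat oriented bundle of rank $\dim M$ with holonomy $\rho$. We must prove $|\chi(\xi)|\leq c\,|\chi(M)|$, and this can be checked on any finite cover. If some finite cover is $S^1\times N$, the inequality follows from Theorem \ref{thm:product} and $\MW(S^1)=0$. If some finite cover is a nontrivial Riemannian product, its two factors are covered by complementary subproducts of the $Y_j$, and the inequality follows from Theorem \ref{thm:product} and induction.

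Otherwise $X$ is symmetric of noncompact type, by (E). Let $G=\prod_jH_j$ be the algebraically simply connected finite cover of $\mathrm{Isom}(X)^\circ$, with $H_j$ acting on $Y_j$. By Selberg's lemma we may assume $M=\Gamma\backslash X$ for a torsion-free lattice $\Gamma\leq G$. This lattice is irreducible, since no finite cover of $M$ splits. By (M) we may further assume $\rho(\gamma)=\phi(\gamma)\kappa(\gamma)$ on $\Gamma$, with $\kappa(\gamma)\in C$. Then $\kappa$ is a homomorphism, and we may replace $C$ by $C\cap\GL^+(V)$.

The group $G\times C$ acts on the oriented bundle $X\times V\to X$ by
\[
 (g,u)\cdot(x,v)=(gx,\phi(g)uv).
\]
On $X$ this action is transitive with compact stabilizers, so the bundle has an invariant metric and an invariant metric connection. Its Euler form is then $\lambda\,d\vol$ for a constant $\lambda$. Likewise, the Euler form of $TX$ is $\mu\,d\vol$ for a constant $\mu$.

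By (B), choose torsion-free cocompact lattices $\Lambda_j\leq H_j$, and set $N=\prod_j\Lambda_j\backslash Y_j$. The quotient of $X\times V$ by $\prod_j\Lambda_j$ is a flat bundle over $N$ with Euler number $\lambda\vol(N)$, while $\chi(N)=\mu\vol(N)$. Theorem \ref{thm:product} gives $\MW(N)\leq c$, so $|\lambda|\leq c|\mu|$. Finally, $\xi$ is the quotient of $X\times V$ by the graph of $\kappa$, whence
\[
 |\chi(\xi)|=|\lambda|\vol(M)\leq c\,|\mu|\vol(M)=c\,|\chi(M)|.
\]
This proves Theorem \ref{thm:hadamard}. \qed

\section{Example: tensor products}

The vanishing of the Euler class for tensor products is an ingredient of the proof in \cite{BG13}. Here it comes out as a special case. Let $V=\R^a\otimes\R^b$ with $a,b\geq2$, and let $\Gamma_1$ and $\Gamma_2$ act through $G_1=\GL_a^+(\R)$ and $G_2=\GL_b^+(\R)$. A maximal torus of $\mathrm{SO}(b)$ fixes a line of $\R^b$ if $b$ is odd, and only the origin if $b$ is even. So $d_1=a$ or $d_1=0$ accordingly, and similarly for $d_2$. The equality $d_1+d_2=ab$ would give $ab\leq a+b$, hence $a=b=2$, but in that case $d_1=d_2=0$. By Proposition \ref{prop:split}, $\eu(\xi)=0$.

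\section{The splitting principle and Chern classes of flat bundles}\label{sec:classical}

Both lemmas below are classical. For the first, and its proof by integration along the fibre, see \cite{Bo53,BH}. For the second, see \cite[Appendix C]{MS}. We include the arguments because our groups may be disconnected and our manifolds need not be smooth.

A closed topological manifold $M$ is a retract of an open subset $U$ of a Euclidean space \cite[Corollary A.9]{Ha}, and the retraction induces an injection $H^*(M)\to H^*(U)$. Pulling the bundles back to $U$, we may therefore assume in both proofs that $M$ is smooth, though no longer compact.

\begin{lem}\label{lem:splitting}
Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $T$ a maximal torus of $K$. For every principal $G$-bundle $P\to M$, the map $H^*(M)\to H^*(P/T)$ is injective.
\end{lem}

\begin{proof}
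As $G/K$ is contractible, $P$ contains a principal $K$-bundle $Q$. It is enough to prove injectivity for the restricted projection $q:Q/T\to M$. Its vertical tangent bundle $\tau=Q\times_T(\mathfrak k/\mathfrak t)$ is orientable, because $T$ is connected. Integration along the fibre gives
\[
 q_!\bigl(q^*x\cup\eu(\tau)\bigr)=\chi(K/T)\,x\qquad\text{for all }x\in H^*(M).
\]
Each component of $K/T$ is a copy of the flag manifold $K^\circ/T$, whose Euler characteristic is the order of the Weyl group. So $\chi(K/T)\neq0$.
\end{proof}

\begin{lem}\label{lem:chern}
Let $\eta$ be a flat complex bundle of rank $r$ over $M$. Then its real Chern classes $c_j(\eta)$ vanish for $j>0$. Consequently, for every complex line bundle $L$ over a manifold $F$,
\[
 \eu(L\boxtimes\eta)=c_1(L)^r\times1\in H^{2r}(F\times M).
\]
\end{lem}

\begin{proof}
The class $c_j(\eta)$ is represented by a homogeneous polynomial of degree $j$ in the curvature of any connection, and $\eta$ has a connection of curvature zero. The second assertion follows from
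\[
 \eu(L\boxtimes\eta)=c_r(L\boxtimes\eta)=\sum_{j=0}^r c_1(L)^{r-j}\times c_j(\eta).\qedhere
\]
\end{proof}

\begin{thebibliography}{BG13}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[Bo53]{Bo53} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem[Bo63]{Bo63} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem[BH]{BH} A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces, II}, Amer. J. Math. 81 (1959), 315--382.

\bibitem[BG11]{BG11} M. Bucher and T. Gelander, \emph{The generalized Chern conjecture for manifolds that are locally a product of surfaces}, Adv. Math. 228 (2011), 1503--1542; arXiv:0902.1215.

\bibitem[BG13]{BG13} M. Bucher and T. Gelander, \emph{Milnor--Wood inequalities for products}, Algebr. Geom. Topol. 13 (2013), 1733--1742; arXiv:1201.0332.

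\bibitem[Eb1]{Eb1} P. Eberlein, \emph{A canonical form for compact nonpositively curved manifolds whose fundamental groups have nontrivial center}, Math. Ann. 260 (1982), 23--29.

\bibitem[Eb2]{Eb2} P. Eberlein, \emph{Isometry groups of simply connected manifolds of nonpositive curvature II}, Acta Math. 149 (1982), 41--69.

\bibitem[Eb3]{Eb3} P. Eberlein, \emph{Euclidean de Rham factor of a lattice of nonpositive curvature}, J. Differential Geom. 18 (1983), 209--220.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Ma]{Ma} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

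\bibitem[Mo]{Mo} D. Witte Morris, \emph{Introduction to Arithmetic Groups}, Deductive Press, 2015; arXiv:math/0106063.

\end{thebibliography}

\end{document}
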